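\documentclass{amsart}
\usepackage{amssymb}
\newcounter{bek}[section]
\renewcommand{\thebek}{\thesection.\arabic{bek}}
\newcommand{\bek}[2]{\par\medskip\noindent\refstepcounter{bek}\label{#2}{\bf \thebek.\ #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.}\ }
\newcommand{\epf}{\hfill$\diamondsuit$\par}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\gc}{\Gamma_{\C}}
\newcommand{\out}{\phi_{\rm out}}
\newcommand{\inn}{\phi_{\rm in}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The exact range of the Iomdin series]{Resolution Graphs of Generalized Iomdin Series.\\ (The Exact Range)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S50; Secondary 32S25, 14J17, 57K20}
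\keywords{surface singularity, Iomdin series, resolution graph, polar ratio, Nielsen graph, Dehn twist}

\begin{abstract}
For an ICIS $(f,g):(\CC^3,0)\to(\CC^2,0)$ and $k$ sufficiently large, N\'emethi and Szil\'ard computed the embedded resolution graph of $g$ on $\{f+g^k=0\}$ from a single graph $\gc$. We remove the ICIS hypothesis, extend the algorithm so that it can be run for every $k\geq 1$, and determine when its answer is right. For $f+tg^k$, with $t$ general and $k\geq 2$, this happens if and only if $k$ is at least the largest polar ratio. The bound is thus exact for each individual pair $(f,g)$. There is a similar criterion for $k=1$. Below the bound, the link is in general determined neither by $\gc$ nor by the combinatorics of an entire embedded resolution of $\{fg=0\}$.
\end{abstract}

\maketitle

\noindent{\sc Introduction.}

\vspace{2mm}

In \cite{NS1}, N\'emethi and Szil\'ard attach a decorated graph $\gc$ to an isolated complete intersection singularity (ICIS) $(f,g):(\CC^3,0)\to(\CC^2,0)$. It is read from an embedded resolution of $\{fg=0\}$. From $\gc$ they compute the embedded resolution graph of $g$ on $\{f+g^k=0\}$ for $k$ sufficiently large. Their local computations require $k$ to exceed certain quotients of multiplicities of the chosen resolution.

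Here we find the exact range of such a computation. We recast the algorithm so that it can be run for every $k\geq 1$. In place of the ICIS hypothesis we only ask that $\{f=g=0\}$ be a curve containing no branch of the singular locus of $f$. Let $\rho$ be the largest polar ratio of $(f,g)$. For $k\geq 2$, and also for $k=1$ in the ICIS case, the main result (\ref{main}) says the following about the surfaces $\{f+tg^k=0\}$, $t\neq 0$.

\begin{itemize}
\item If $k>\rho$, the algorithm gives the minimal embedded resolution graph of $g$ for every $t$.
\item If $k=\rho$, it does so exactly when $t$ avoids an explicit finite set.
\item If $k<\rho$, it fails for all but finitely many $t$, and for every $t$ unless $k$ is itself a polar ratio.
\end{itemize}

\noindent The third statement holds for every pair $(f,g)$. The theorem also contains a criterion for $k=1$ without the ICIS hypothesis, so it applies to pencils $f+tg$ in which the perturbation is not a power. The failure below $\rho$ cannot be repaired by a better algorithm: by (\ref{nogo}), there the link may depend on more than $\gc$, and even on more than the combinatorics of the whole resolution.

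The new algorithm replaces Hirzebruch--Jung strings by edges with rational lengths, which may be zero or negative. For every $k$ the resulting graph describes the monodromy of $g$ on $\{f+tg^k=0\}$, for small $t$, along a circle of fixed radius. The resolution graph describes the monodromy along an arbitrarily small circle. If $k\geq\rho$, no critical value lies between the two circles. If $k<\rho$, the two monodromies differ by right-handed Dehn twists, and we prove that such twists always change the graph.

Section \ref{sec1} contains the preliminaries and this rigidity property. In Section \ref{sec2} we recall $\gc$ under the weaker hypothesis. Section \ref{sec3} gives the algorithm, the theorems, examples and proofs.

\section{Preliminaries about the series and its monodromy}\label{sec1}

\subsection*{Polar ratios and special values.}

\bek{}{setting} Let $f,g:(\CC^3,0)\to(\CC,0)$ be analytic germs. Put $\Sigma=\{df=0\}$ and $C=\{f=g=0\}$. Throughout we assume
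\begin{equation}\tag{H}
\dim C=1\qquad\text{and}\qquad \Sigma\cap C\subset\{0\}.
\end{equation}
Then $f$ is reduced and $\dim\Sigma\leq 1$, but neither $g$ nor $C$ has to be reduced. For $k\geq 1$ and $t\in\CC^*$ set
$$X_{k,t}=(\{f+tg^k=0\},0).$$
If $f$ is singular, (H) is necessary for some $X_{k,t}$ with $k\geq 2$ to have an isolated singularity. Smooth germs count as isolated singularities.

\bek{Definition.}{special} {\em A ``polar arc'' is a holomorphic arc $\gamma:(\CC,0)\to(\CC^3,0)$ which lies in $\{df\wedge dg=0\}$ but not in $\{fg=0\}$. Its ``polar ratio'' is $\ord(f\circ\gamma)/\ord(g\circ\gamma)$. We write $\rho$ for the supremum of the polar ratios, with $\rho=0$ if there are none.

Fix $k$. A number $t_0\in\CC$ is ``special'' if either

(i) $-f/g^k$ tends to $t_0$ along a polar arc, or

(ii) $k=1$, and on some branch of $C$ one has $df+\tau\,dg=0$ (as covectors of $\CC^3$) for a function $\tau$ tending to $t_0$ at the origin.

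\noindent The exponent $k$ is ``admissible'' if $0$ is not special.}

\smallskip

Case (ii) does not occur for an ICIS. So if $k\geq 2$, or if $(f,g)$ is an ICIS, then {\em $k$ is admissible exactly when $k\geq\rho$}, and non-zero special values exist only when $k$ is a polar ratio.

\bek{The family of curves.}{family} Fix $k$ and consider
$$\X=\{(p,t)\in\CC^3\times\CC\ |\ f(p)+tg(p)^k=0\},\qquad \Psi=(t,g):\X\to\CC^2.$$
The coordinates of the target are $(t,d)$. We restrict $p$ to a small closed Milnor ball $B$ for $C$. Near $(p,0)$, with $p\in C\cap\partial B$, both $\X$ and its reduced hypersurface $\{g=0\}=C\times\CC$ are smooth. Hence $g=u^\nu$ in suitable local coordinates $(u,z,t)$ on $\X$. It follows that the restriction of $\Psi$ to the boundary $\X\cap(\partial B\times\CC)$ is a submersion over $\{|t|\leq\zeta,\ 0<|d|\leq\eta\}$, for small $\zeta$ and $\eta$.

Fix a smooth retraction onto $C\cap\partial B$ of its tubular neighbourhood in $\partial B$. We require parallel transport to preserve this retraction on the boundary. Then a monodromy of $\Psi$ is well defined up to isotopies fixing the boundary of the fibre. Its restriction to that boundary is periodic, and is the identity if the loop has winding number zero about $d=0$.

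Let $P\subset\X$ be the closure of the critical locus of $\Psi$ in $\{tg\neq 0\}$. It is the closure of the set of points $(p,-f(p)/g(p)^k)$ with $df\wedge dg=0$ and $fg\neq 0$ at $p$, and it is analytic.

\bek{Lemma.}{finite} {\em (a) The germ of $P$ at $(0,0)$ is empty or a curve.

(b) $\rho<\infty$, and for each $k$ there are finitely many special values.

(c) If $t\neq 0$ is not special, then $X_{k,t}$ has an isolated singularity.}

\pf Over a small bidisc, $P$ misses $\partial B\times\CC$. So the fibres of $\Psi|P$ are compact analytic subsets of an open ball, hence finite. By Sard's theorem $\Psi(P)$ has measure zero. This gives (a).

For $k=1$, the polar arcs of ratio $>1$ lift to the finitely many branches of $P$, so $\rho<\infty$. For any $k$, the closure of $P$ in $B\times{\mathbb P}^1$ is analytic, and by (a) it does not contain $0\times{\mathbb P}^1$. So case (i) gives finitely many values. Each branch of $C$ gives at most one more.

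A curve of singular points of $X_{k,t}$ is either a polar arc with $-f/g^k\equiv t$, or a branch of $C$. In the second case (H) forces $k=1$ and $\tau\equiv t$. This gives (c).\epf

\bek{The outer monodromy.}{outer} Shrink the representatives so that all the branches of $P$ pass through $(0,0)$ and $\Delta=\Psi(P)$ meets the axes at most at the origin. Take $\zeta\ll\eta$, so that $\Delta$ misses $\{|t|\leq\zeta,\ |d|=\eta\}$. Then $\Psi$ is a fibre bundle over the complement of $\Delta$ and the axes. Its fibre $F$ is a compact oriented surface, possibly disconnected, without closed components.

The {\em outer monodromy} $\out$ is the monodromy along the circle $\{t\}\times\{|d|=\eta\}$, where $0<|t|\leq\zeta$. Up to conjugation it does not depend on $t$, and it is not changed by shrinking $\eta$ and then $\zeta$.

\bek{Remark. -- Earlier work.}{history} The series goes back to Iomdin \cite{Io}. For the Euler characteristic of the Milnor fibre, the zeta function and the spectrum, a bound on $k$ in terms of polar ratios is classical; see Siersma \cite{Si} and M. Saito \cite{Sa}. The comparison of different members through the commuting horizontal and vertical monodromies, which we use in (\ref{allk}), comes from \cite{Si}.

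The graph $\gc$, its tree property (\ref{forest}), and the covering data in our Steps 1 and 2 are due to N\'emethi and Szil\'ard \cite{NS1}. In \cite{NS2} they obtain from $\gc$ a plumbing graph, with negative edges, for the boundary of the Milnor fibre of $f$; this corresponds to $k=0$. Curmi \cite{Cu} extended that result to singular ambient spaces. Nielsen graphs were applied to $f(x,y)+z^k$ by Pichon \cite{P1}.

The nearest precedent for the negative part of (\ref{main}) is Laufer's theorem \cite{La} that a topologically constant deformation of a normal Gorenstein surface singularity has a weak simultaneous resolution. It does not apply when $\dim\Sigma=1$. We use instead the ordering of arcs from Honda, Kazez and Mati\'c \cite{HKM}. The plane curves in (\ref{nogo})(b) follow the constructions of Zariski pairs from torsion points by Artal Bartolo \cite{Ar} and Shimada \cite{Sh}.

\subsection*{Nielsen graphs.}

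This subsection puts known material \cite{Ni,AC,MM,P2} into the form we need. A {\em leg} of a vertex is an end of an edge at that vertex. A {\em twist} is a right-handed Dehn twist. A curve is {\em essential} if it bounds no disc; it may be parallel to the boundary.

\bek{Definition.}{nielsen} A {\em Nielsen graph} is a connected graph with at least one arrowhead vertex and the following decorations.
\begin{itemize}
\item Each vertex $v$ has a multiplicity $M_v\geq 1$, and each non-arrowhead has a genus $g_v$.
\item Each leg of $v$ has a {\em residue} $b\in\ZZ/M_v$. A vertex may also carry {\em marks}, which are non-zero elements of $\ZZ/M_v$. An arrowhead has at most one leg or mark.
\item Each edge $e$ has a {\em length} $s_e\in\QQ$. The number $r_e=\gcd(M_v,b)$ is the same at its two ends.
\end{itemize}
The graph {\em describes} an orientation preserving diffeomorphism $\phi$ of a surface $F$ if, after an isotopy fixing $\partial F$, the surface is glued from $\phi$-invariant pieces $F_v$ and $A_e$ as follows.

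On $F_v$, the map $\phi$ generates the deck group of an $M_v$-sheeted cyclic branched covering. The base is a closed connected surface of genus $g_v$, or a disc if $v$ is an arrowhead, with a hole for each leg and a branch point for each mark. The outer boundaries of the discs are covered by $\partial F$. A positive loop about a hole or branch point with residue $b$ lifts to a path from $x$ to $\phi^{-b}(x)$. The piece $A_e$ consists of $r_e$ annuli, joining the circles above the two holes of $e$. For sufficiently divisible $N$, the map $\phi^N$ is the $Ns_e$-th power of the twist on each of them.

\bek{Normal crossings.}{nc} Let $\psi$ be a holomorphic function on a smooth surface with boundary, proper over a small disc. Suppose that its divisor $\sum M_vE_v$ has normal crossings and is transverse to the boundary. Then the nearby fibre of $\psi$ consists of $M_v$-sheeted cyclic coverings of the curves $E_v$ minus discs about the crossings, and of the annuli $\{x^{M_v}y^{M_w}={\rm const}\}$ at the crossings. On the former the monodromy is a deck transformation. If $N$ is a common multiple of the $M_v$, the $N$-th power of the monodromy is the product of the $N/\lcm(M_v,M_w)$-th powers of the twists along the annuli \cite{AC,MM,P2}.

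In particular, an embedded resolution graph of a function on a normal surface singularity becomes a Nielsen graph describing its monodromy. An edge $vw$ gets the length $1/\lcm(M_v,M_w)$ and the residue $M_w$ at $v$.

\bek{Reduction.}{reduction} The following moves do not change the diffeomorphism described.
\begin{itemize}
\item[(R1)] Delete a non-arrowhead of genus $0$ with one leg and at most one mark, together with its edge. The residue at the other end becomes a mark, unless it is zero.
\item[(R2)] Delete a non-arrowhead of genus $0$ with two legs and no mark. Join its two edges and add their lengths.
\item[(R3)] Contract an edge of length $0$ between non-arrowheads, adding the genera. If the edge is a loop, delete it and raise the genus by one.
\end{itemize}
Indeed, in (R1) the deleted pieces form discs, over which the periodic map extends. In (R2) they are annuli. In (R3) the periodic maps on the two sides extend over $A_e$; in particular their orders agree.

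A graph is {\em reduced} if no move applies. In a reduced graph all the annuli of the $A_e$ are essential, and two of them are parallel only if they belong to the same edge and are exchanged by a power of $\phi$. So the annuli and the lengths are determined by the multitwist $\phi^N$. A periodic map is determined up to conjugation by its isotopy class. Hence {\em the reduced graph depends only on $\phi$}, up to conjugation and isotopy fixing the boundary. This is Nielsen's invariant \cite{Ni,MM}.

For a function $g$ on a normal surface singularity $X$, we write $G(X,g)$ for the reduction of an embedded resolution graph. Its lengths are positive.

\bek{From $G(X,g)$ back to the resolution graph.}{back} Take the minimal embedded resolution, allowing exceptional curves with nodes. Its maximal chains consist of rational curves of self-intersections $-k_1,\dots,-k_j\leq-2$. Reduction turns each chain into an edge or a mark, and does nothing else.

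Let $M_0,\dots,M_{j+1}$ be the multiplicities along a chain from $v$ to $w$. Let $\alpha/\beta=[k_1,\dots,k_j]$ be its Hirzebruch--Jung continued fraction, with $(\alpha,\beta)=(1,0)$ for the empty chain. From $M_{i+1}=k_iM_i-M_{i-1}$ one gets by induction
\begin{equation}\label{chain}
M_w=\alpha M_1-\beta M_v,\qquad s_e=\sum_{i=0}^j\frac{r_e}{M_iM_{i+1}}=\frac{r_e\,\alpha}{M_vM_w}.
\end{equation}
So the minimal embedded resolution graph is recovered as follows.
\begin{itemize}
\item Replace an edge $vw$, with residue $b$ at $v$, by the chain $\alpha/\beta$, where
$$\alpha=\frac{s_eM_vM_w}{r_e},\qquad \beta\equiv\frac{\alpha b-M_w}{M_v}\pmod{\alpha},\quad 0\leq\beta<\alpha.$$
Its first multiplicity is $M_1=(\beta M_v+M_w)/\alpha$.
\item Replace a mark $b$, $0<b<M_v$, by the chain $M_v/b$ with a free end and $M_1=b$.
\item Compute the Euler number $e_v$ of each original non-arrowhead from the relation $M_ve_v+\sum(\text{adjacent multiplicities})=0$.
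\end{itemize}
Only one residue of each edge is used. It determines the other, because the rotation angles of $\phi^{r_e}$ at the two ends of an annulus differ by $2\pi r_es_e$. For the same reason, the procedure applies without loss of information to any reduced graph with positive lengths which describes a diffeomorphism.

\subsection*{A rigidity property.}

\bek{Definition.}{layer} {\em Let $F$ be a compact oriented surface without closed components. A ``layering'' of $F$ is a sequence of compact subsurfaces $F=F_0\supset F_1\supset\cdots$, eventually empty, such that for each $i$:

(a) $F_{i+1}$ lies in the interior of $F_i$, and its boundary circles are essential in $F$;

(b) every component of $F_i\setminus F_{i+1}$ meets $\partial F_i$.

\noindent Its ``multitwist'' is the product of the twists along all the circles of all the $\partial F_i$, $i\geq 1$. Its ``profile'' is the sequence of pairs $(\chi(F_i),\,b_0(\partial F_i))$.}

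\bek{Lemma.}{peel} {\em Let $(F_i)$ and $(F_i')$ be layerings of $F$ with the same profile, and with multitwists $T$ and $T'$. Suppose that $T'=T\,T_{c_1}\cdots T_{c_j}$, up to isotopy fixing $\partial F$, where the $T_{c_i}$ are twists along essential curves. Then $j=0$.}

\pf Consider the arcs starting at a given point of $\partial F$ and ending on $\partial F$, up to isotopy fixing the endpoints. They are totally ordered from left to right, and a twist moves each arc weakly to the right \cite[\S 2]{HKM}. Hence, if a product of twists fixes an arc, each factor fixes it. A twist fixes an arc only if its curve can be isotoped off the arc.

By (\ref{layer})(b), there are disjoint arcs in $F\setminus F_1'$, with endpoints on $\partial F$, which cut $F$ into discs and a collar neighbourhood of $F_1'$. They are fixed by $T'$. Removing bigons, we can therefore make them disjoint from the multicurve $\bigcup_{i\geq 1}\partial F_i$, and from each $c_i$. They start outside $F_1$, so they miss $F_1$. No essential curve lies in a disc. Thus, after isotopies, $F_1$ and all the $c_i$ lie in the interior of $F_1'$. If $F_1'$ is empty, this proves $j=0$.

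Otherwise consider the closure of $F_1'\setminus F_1$. It has no disc components, and its Euler characteristic is zero. So it consists of annuli. None of them has both ends on $\partial F_1$, by (\ref{layer})(b). Since $b_0(\partial F_1)=b_0(\partial F_1')$, none has both ends on $\partial F_1'$. So we may assume $F_1=F_1'$.

Every component of $F\setminus F_1$ meets $\partial F$. Hence the mapping class group of $F_1$ injects into that of $F$, both taken relative to the boundary \cite[Theorem 4.1]{PR}. So the relation holds on $F_1$. Cancel the twists along $\partial F_1$ on both sides, and apply induction to the shorter layerings $(F_i)_{i\geq 1}$ and $(F_i')_{i\geq 1}$ of $F_1$.\epf

\bek{Proposition.}{rigid} {\em Let $\phi$ be described by a reduced Nielsen graph $G$ with positive lengths. Let $\phi'=\phi\,T_{c_1}\cdots T_{c_j}$, with $j\geq 1$ and all $c_i$ essential. Then $G$ does not describe $\phi'$.}

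\pf Choose a sufficiently divisible $N$ such that all the $Ns_e$ are even. In each annulus of $A_e$ draw $Ns_e$ parallel curves. Then $\phi^N$ is the product of the twists along all these curves.

Define the depth of a complementary region as the least number of curves crossed by a path from it to $\partial F$. Paths in $G$ lift to $F$. So each component of $F_v$ has depth $N$ times the distance in $G$ from $v$ to the set of arrowheads. This number is even. Therefore the parity of the depth alternates along each annulus, and every curve separates regions of consecutive depths.

Let $F_i$ be the closure of the union of the regions of depth $\geq i$. This is a layering with multitwist $\phi^N$. Its profile depends only on $G$ and $N$, since $G$ determines the numbers $r_e$ and $\chi(F_v)$.

If $G$ also described $\phi'$, then $\phi'^N$ would be the multitwist of a layering with the same profile. But $\phi'^N$ is $\phi^N$ times a product of $Nj$ twists along essential curves. This contradicts (\ref{peel}).\epf

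\section{A graph associated with the pair $(f,g)$}\label{sec2}

\bek{The curve $\C$.}{curve} Let $\pi$ be an embedded resolution of $\{fg=0\}$ which is an isomorphism over the complement of $\Sigma\cup\{g=0\}$. We write $f,g$ also for their pullbacks. Let $D=\{fg=0\}$ be the total transform, a normal crossing divisor. Let $D_c$ be the union of its components on which $g$ does not vanish identically. As in \cite{NS1}, put
$$\C=D_c\cap\{g=0\}.$$
Near a point of a branch of $\C$ there are coordinates in which the branch is $\{x=y=0\}$ and
\begin{equation}\label{local}
f=x^my^nz^{n'},\qquad g=y^\nu z^{\nu'},\qquad m,\nu\geq 1.
\end{equation}
Here $(n',\nu')\neq(0,0)$ exactly at the triple points of $D$. Exactly two branches of $\C$ pass through such a point.

\bek{Definition.}{gc} The graph $\gc$ has a vertex $v$ for each irreducible component $C_v$ of $\C$, with the weight $(m;n,\nu)$ from (\ref{local}). If $C_v$ is compact, $v$ also carries the genus $g_v$ of its normalization. Otherwise $v$ is an arrowhead. The edges are the triple points of $D$ on $\C$, and each leg has its pair $(n',\nu')$.

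An edge is a {\em 1-edge} if $\nu'>0$; then its other end has weight $(m;n',\nu')$. It is a {\em 2-edge} if $\nu'=0$; then we write $m'=n'$, and its other end has weight $(m';n,\nu)$.

\smallskip

The components of $D_c$ with $m=1$ form the strict transform of $\{f=0\}$. Those with $m\geq 2$ are exceptional and map onto branches of $\Sigma$. By (H), the latter meet $\{g=0\}$ only above the origin. So all the arrowheads have $m=1$, and they correspond to the branches of $C$. In \cite{NS1} their weight is $(1;0,1)$; here it can be any $(1;n,\nu)$.

\bek{Proposition.}{forest} {\em The vertices with $m\geq 2$ have genus zero and span a disjoint union of trees.}

\pf For a branch $\Sigma_j$ of $\Sigma$, let $B_j$ be the union of the components of $D_c$ mapped onto $\Sigma_j$. Suppose $B_j\neq\emptyset$, and put $\C_j=B_j\cap\C=B_j\cap\pi^{-1}(0)$. The $B_j$ are disjoint, because $g$ does not vanish identically on a double curve of $D_c$. So it is enough to prove $H_1(\C_j,\QQ)=0$.

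Above a point of $\Sigma_j\setminus 0$, the fibre of $B_j$ is the exceptional set of a modification of a smooth surface germ $\{g={\rm const}\}$. It is a tree of rational curves. Hence $\pi_1(B_j\setminus\C_j)=\pi_1(\Sigma_j\setminus 0)=\ZZ$. By (\ref{local}), $\C_j$ does not disconnect $B_j$ locally at any point. So this group surjects onto $\pi_1(B_j)$. A small loop about $\C_j$ lies in the kernel, and it is non-trivial because $g$ winds along it. Thus $\pi_1(B_j)$ is finite. Finally, $B_j$ deformation retracts onto $\C_j$.\epf

\section{The resolution graph of $\{f+tg^k=0\}$}\label{sec3}

\subsection*{The algorithm.}

The input is $\gc$ and {\em any} integer $k\geq 1$. For a vertex $v$ of weight $(m;n,\nu)$, and a leg $(n',\nu')$ of $v$ belonging to an edge $e$, set
$$a=k\nu-n,\quad a'=k\nu'-n',\quad \delta_v=\gcd(m,a),\quad n_e=\gcd(m,a,a').$$
No sign condition is imposed on $a$ or $a'$. The two ends of $e$ give the same $n_e$.

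\bek{Step 1. -- The vertices.}{s1} Let $n_v$ be the greatest common divisor of $\delta_v$ and the numbers $n_e$ of the legs of $v$. Above $v$ put $n_v$ vertices, indexed by $\ZZ/n_v$, of multiplicity
$$M_v=m\nu/\delta_v.$$
Above an arrowhead this gives one arrowhead. Above a non-arrowhead with $l_v$ legs, the new vertices have the genus $\tilde g_v$ given by
$$n_v(2-2\tilde g_v)=(2-2g_v-l_v)\,\delta_v+\sum_{\rm legs}n_e.$$

\bek{Step 2. -- The edges.}{s2} Above an edge $e=vw$ put $n_e$ edges, indexed by $\ZZ/n_e$. The edge $i$ joins the vertex $i\bmod n_v$ above $v$ to the vertex $i\bmod n_w$ above $w$. Its residue above $v$ is
$$b=\nu j+\nu'\delta_v/n_e\pmod{M_v},\qquad\text{where}\quad aj+a'\delta_v/n_e\equiv 0\pmod m,$$
and similarly above $w$. The congruence determines $j$ modulo $m/\delta_v$, so $b$ is well defined. The length is
$$s_e=\frac{\gcd(m\nu,\,m\nu',\,n\nu'-n'\nu)}{m\nu\nu'}\ \ \text{for a 1-edge},\qquad
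s_e=\frac{k-n/\nu}{\lcm(m,m')}\ \ \text{for a 2-edge}.$$
Call the resulting graph $\widehat G_k$.

\bek{Step 3. -- Reduction.}{s3} Apply (R1)--(R3) as long as possible. Call the result $G_k$.

\bek{Step 4. -- The resolution graph.}{s4} If some length of $G_k$ is not positive, the algorithm gives no answer. Otherwise convert $G_k$ by (\ref{back}). For the resolution graph of the surface alone, forget the arrowheads and the multiplicities.

\bek{Theorem. -- The exact range.}{main} {\em Assume {\rm(H)}, and let $k\geq 1$ and $t\neq 0$. The graph $G_k$ does not depend on the resolution $\pi$. Moreover:

(a) If $k$ is admissible and $t$ is not special, then $G_k=G(X_{k,t},g)$. So the algorithm gives the minimal embedded resolution graph of $g$ on $X_{k,t}$.

(b) If $k$ is not admissible and $t$ is not special, then $G_k\neq G(X_{k,t},g)$.

(c) If $k$ is admissible and $t$ is special, then either $X_{k,t}$ has a non-isolated singularity, or $G_k\neq G(X_{k,t},g)$.

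In particular, suppose that $k\geq 2$ or that $(f,g)$ is an ICIS. Then, for non-special $t$, the algorithm gives the embedded resolution graph of $g$ on $X_{k,t}$ if and only if $k\geq\rho$. If $k$ is not a polar ratio, this applies to every $t\neq 0$.}

\smallskip

The next theorem shows that no other algorithm can lower the bound. We say that two embedded resolutions have {\em the same combinatorics} if there is a bijection between the strata of the divisors $D$ which preserves the incidences, the multiplicities of $f$ and $g$, the Euler characteristics, and the genera and self-intersections of the compact double curves.

\bek{Theorem. -- Below the bound.}{nogo} {\em Let $\varepsilon>0$.

(a) For every $k\geq 1$ there are two ICIS with the same graph $\gc$, both with $\dim\Sigma=1$ and $\rho<k+\varepsilon$, such that the links of the two surfaces $X_{k,t}$ have different first Betti numbers for all $t\neq 0$.

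(b) For every $k\geq 2$ there are two pairs satisfying {\rm(H)} whose embedded resolutions have the same combinatorics, and which have all the other properties listed in (a).}

\subsection*{Examples.}

\bek{Example.}{e1} Let $f=x^l+y^l+xyz$ with $l\geq 4$, and $g=z$. Here $\rho=l/(l-2)$; the polar curve is computed in \cite{NS1}. Blow up the origin. The strict transform of $\{f=0\}$ meets the exceptional plane in a triangle. It has $A_{l-4}$ singularities at two corners, and at the third the total transform already has normal crossings. So, up to blow-ups, $\gc$ is a cycle with $m=1$ everywhere and
$$\nu=1,2,\dots,l-3,\ l-2,\ l-3,\dots,2,1.$$
There are $l$ arrowheads on the middle vertex. The two ends have weight $(1;3,1)$ and are joined by a 2-edge, of length $k-3$. The moves (R2) leave one rational vertex of multiplicity $l-2$, with $l$ arrowheads and a loop. The loop has residues $-1$ and length
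$$k-3+2\sum_{i=1}^{l-3}\frac1{i(i+1)}=k-\frac{l}{l-2}.$$

Take $k=2$, so that the 2-edge has negative length. For $l=5$ the loop has length $1/3$, and Step 4 gives a cycle of two $(-3)$-curves. This is the graph of the cusp $x^5+y^5+xyz+z^2$. For $l=4$ we have $k=\rho$ and the loop has length zero. Then (R3) gives an elliptic curve of self-intersection $-2$. This is correct except at the special values $t=\pm1/8$.

\bek{Example.}{e2} Let $f=x^2-y^2z$ and $g=z$. This pair satisfies (H) but is not an ICIS, and it has no polar arcs. Blow up the $z$-axis, so that $f=y^2(u^2-z)$ in the chart $x=uy$. Two blow-ups along curves parallel to the $y$-axis complete the resolution. The graph $\gc$ has a central vertex $(2;2,2)$. It is joined by 1-edges to $(2;0,1)$ and $(2;1,1)$, and by a 2-edge to an arrowhead $(1;2,2)$.

The graph $G_k$ has a rational vertex of multiplicity $2$ with two marks. It is joined to an arrowhead of multiplicity $2$ by an edge with residues $0$ and length $(k-1)/2$. For $k\geq 2$, Step 4 gives $D_{k+1}$, where $D_3=A_3$. The exponent $k=1$ is not admissible, since $df+y^2dg=0$ along $C$; and indeed $X_{1,t}$ is smooth. So case (ii) of (\ref{special}) is needed.

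\subsection*{Proof of the theorems and final remarks.}

The first proposition is the result of \cite{NS1}, proved under (H) and written in terms of lengths and residues.

\bek{Proposition. -- Large exponents.}{large} {\em For $K\gg 0$, the graph $\widehat G_K$ is obtained by moves {\rm(R2)} from an embedded resolution graph of $g$ on $X_{K,1}$. The annuli of the edges above $e$ are the components of the fibre of $g$ in the chart {\rm(\ref{local})} at the triple point $e$.}

\pf Take $K>\max(1,\rho)$ so large that $f/g^K$ has a pole along every component of $D$ not in $D_c$. It vanishes along $D_c$. So the strict transform of $X_{K,1}$ meets $D$ exactly in $\C$. In a chart (\ref{local}), outside $D$, its equation is
\begin{equation}\label{binomial}
x^m=-y^az^{a'},\qquad a=K\nu-n>0,\quad a'=K\nu'-n'.
\end{equation}

{\em The local structure.} At a triple point, (\ref{binomial}) defines $n_e$ cosets of the subtorus of $(\CC^*)^3$ whose lattice of one-parameter subgroups is
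$$\Lambda=\{\xi\in\ZZ^3\ |\ m\xi_1=a\xi_2+a'\xi_3\}.$$
The closure of each coset is normalized by the toric surface of the cone $\Lambda_{\RR}\cap\RR^3_{\geq 0}$. The primitive generators of this cone are $\xi^v=(a,m,0)/\delta_v$ and
$$\xi^w=(a',0,m)/\delta_w\ \ \text{for a 1-edge},\qquad \xi^w=(0,m',a)/\delta_w\ \ \text{for a 2-edge}.$$
Above the other points of $\C$ the normalization is smooth. So regular subdivisions of these cones give an embedded resolution of $g$ on $X_{K,1}$.

The multiplicity of $g$ on the divisor of a primitive vector $\xi$ is $\nu\xi_2+\nu'\xi_3$. For $\xi^v$ this is $M_v$. The map $\xi_3:\Lambda\to\ZZ$ has kernel $\ZZ\xi^v$ and image $(\delta_v/n_e)\ZZ$. So the neighbour of $\xi^v$ in a regular subdivision has $\xi_3=\delta_v/n_e$. With $j=\xi_2$, its multiplicity gives the residue of Step 2.

For the same reason, the determinant of the cone is $\alpha=\xi_3^w\,n_e/\delta_v$. By (\ref{chain}), the total length of the chain is
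$$\frac{r_en_e}{m\nu\nu'}\ \ \text{for a 1-edge},\qquad \frac{r_en_e\,a}{mm'\nu^2}\ \ \text{for a 2-edge}.$$
Now $r_en_e$ is the number of components of a fibre of the monomial map $(f,g)$ on $(\CC^*)^3$. This is the greatest common divisor of the $2\times 2$ minors of its exponent matrix, namely $\gcd(m\nu,m\nu',n\nu'-n'\nu)$. For a 2-edge it equals $\nu\gcd(m,m')$. This gives the lengths of Step 2.

{\em The global structure.} Let $t$ go once round the unit circle in $f+tg^K=0$. This permutes cyclically the $\delta_v$ branches of the strict transform at a general point of $C_v$. It also permutes cyclically the $n_e$ cosets at a triple point. So, in the normalization, the curve above $C_v$ is a cyclic covering of degree $\delta_v$. It has $n_e$ points above each leg and is unramified elsewhere.

If $m=1$, then $\delta_v=1$. If $m\geq 2$, then $C_v$ is rational by (\ref{forest}), so the monodromy group of the covering is generated by the local groups $n_e\ZZ/\delta_v\ZZ$. In both cases there are $n_v$ components, and the Hurwitz formula gives their genus.

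The same circle defines an action of $\ZZ$ on the dual graph of these curves. It is transitive on the vertices above each $v$ and on the edges above each $e$. Lift each tree of (\ref{forest}), and give the index $0$ to the lifted vertices and edges. Every other vertex or edge has a single lift, because it involves a multiplicity $m=1$. Translating by $\ZZ$ gives the incidences of Step 2.\epf

\bek{Proposition. -- All exponents.}{allk} {\em For every $k\geq 1$, the graph $\widehat G_k$ describes the outer monodromy $\out$.}

\pf Let $A$ be a common multiple of all the weights $m$, so large that (\ref{large}) applies to $K=k+A$. All the data of Steps 1 and 2 depend only on $k$ modulo $A$, except the lengths above the 2-edges. So $\widehat G_k$ is obtained from $\widehat G_K$ by subtracting $A/\lcm(m,m')$ from these lengths.

Since $K>\rho$, we can shrink $\eta$ so that $\Delta$ misses the wedge $\{0<|t|\leq|d|^A,\ |d|\leq\eta\}$. The fibres of $g$ on $X_{K,1}$ are the fibres of $\Psi$ over the curve $t=d^A$. Let $\phi_K$ be their monodromy. Let $h$ be the monodromy along the circle $|t|=\eta^A$, $d=\eta$. The three loops defining $\phi_K$, $\out$ and $h$ lie on the torus $|t|=\eta^A$, $|d|=\eta$. So these monodromies commute, and
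$$\phi_K=\out\,h^A.$$

Now $h$ is the monodromy of $f=-t\eta^k$ on the smooth surface $\{g\circ\pi=\eta\}$. For small $\eta$, the divisor of $f$ on this surface has normal crossings, with multiplicities among the weights $m$. Its crossings lie on the double curves of $D_c$. So they are the points $x=z=0$, $y^\nu=\eta$ in the charts of the 2-edges. By (\ref{nc}), $h^A$ is the product of the $A/\lcm(m,m')$-th powers of the twists along the components of the fibre in these charts. By (\ref{large}), these are exactly the annuli of $\widehat G_K$ above the 2-edges.

Thus $\out=\phi_Kh^{-A}$ agrees with $\phi_K$ outside these annuli. On them its lengths are smaller by $A/\lcm(m,m')$.\epf

\bek{Proposition. -- Small coefficients.}{small} {\em For small $t\neq 0$, the reduced graph of $\out$ equals $G(X_{k,t},g)$ if and only if $0$ is not special.}

\pf Put $Y=\{f+tg^k=0\}\cap B\cap\{|g|\leq\eta\}$. A singular point of $Y\setminus C$ would be a critical point of $f/g^k$, and would lie on $P$. But $t$ is not constant on any branch of $P$, so it has no critical points on the punctured branches. Hence $Y\setminus C$ is smooth. The critical points of $g$ on it are the finitely many points of $P$ with the given coordinate $t$. There is at least one exactly when $0$ is special by (i).

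By (H), $Y$ is smooth along $C\setminus 0$ if $k\geq 2$. If $k=1$, its singular points there are the solutions of $\tau=t$ on the branches where $df$ and $dg$ are proportional. The function $\tau$ has no zeros off the origin. So for small $t$ these points are finite in number, and there is one exactly when $0$ is special by (ii).

\smallskip
\noindent\underline{Case 1.} {\em $Y$ is smooth along $C\setminus 0$.} The branches of $C\cap B$ are discs. So the monodromy $\inn$ of $g|Y$ along a very small circle about $d=0$ is described by $G(X_{k,t},g)$. If $0$ is not special, there are no other critical values, and $\out=\inn$.

If $0$ is special, morsify the critical points in $Y\setminus C$. By the Picard--Lefschetz formula,
$$\out=\inn\,T_{c_1}\cdots T_{c_j},\qquad j\geq 1,$$
where the $c_i$ are vanishing cycles. Up to homotopy, a singular fibre is $F$ with a 2-cell attached along each of its vanishing cycles. It is a curve without compact components, so its $H_2$ vanishes. Hence each $c_i$ is non-zero in $H_1(F)$, and so is essential. By (\ref{rigid}), $G(X_{k,t},g)$ does not describe $\out$.

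\smallskip
\noindent\underline{Case 2.} {\em $Y$ has singular points $p\in C\setminus 0$.} Let $F^p$ be the Milnor fibre of $g$ on $(Y,p)$, and let $\nu_p$ be the multiplicity of $g|Y$ along the branch through $p$. Summing the Euler characteristics of the local Milnor fibres over $C$ gives
$$\chi(F)=\chi(F^0)+\sum_{p}\,(\chi(F^p)-\nu_p).$$
The boundary of $F^p$ is a $\nu_p$-sheeted covering of a circle. So $\chi(F^p)\leq\nu_p$, with equality only if $F^p$ consists of $\nu_p$ discs. In that case the link of the normal singularity $(Y,p)$ would be a union of two solid tori, with a meridian of one being a longitude of the other. It would be simply connected, which is impossible by Mumford's theorem \cite{Mu}. So $\chi(F)<\chi(F^0)$. A Nielsen graph determines the Euler characteristic of its surface, so the two graphs differ.\epf

\bek{Proof of Theorem \ref{main}.}{pfmain} By (\ref{allk}), $G_k$ is the reduced graph of $\out$. So it does not depend on $\pi$.

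Let $t_0\neq 0$ be such that $X_{k,t_0}$ has an isolated singularity, and put $f_0=f+t_0g^k$. The pair $(f_0,g)$ satisfies (H). The function $g$ has no critical points on $X_{k,t_0}\setminus C$, and $df_0$ does not vanish on $C\setminus 0$. It follows from (\ref{special}) that $0$ is special for $(f_0,g)$ exactly when $t_0$ is special for $(f,g)$. It also follows that, for $(f_0,g)$, the fibre bundle of (\ref{outer}) extends over $\{t=0,\ d\neq 0\}$. So the outer monodromy of this pair has the reduced graph $G(X_{k,t_0},g)$.

Apply (\ref{small}) to $(f_0,g)$. For $t\neq t_0$ near $t_0$ we get
\begin{equation}\label{jump}
G(X_{k,t},g)=G(X_{k,t_0},g)\quad\Longleftrightarrow\quad t_0\text{ is not special}.
\end{equation}
By (\ref{finite}), the non-zero non-special values form a connected open set, on which the singularity is isolated. By (\ref{jump}), $G(X_{k,t},g)$ is constant on this set. By (\ref{small}), the constant graph is $G_k$ exactly when $k$ is admissible. This proves (a) and (b). Part (c) follows from (a) and (\ref{jump}).\epf

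\bek{Proof of Theorem \ref{nogo}.}{pfnogo} We take $f$ and $g$ homogeneous, with $\deg g=l\geq 3$. By Euler's relation, every polar arc has ratio $\deg f/l$. On the blow-up of the origin write $f=w^{\deg f}\tilde f$ and $g=w^l\tilde g$, where $w=0$ is the exceptional plane. We use that the first Betti number of a link equals that of the exceptional curve of a resolution. Contracting trees of rational curves does not change this number.

\smallskip
(a) Let $f$ define a plane curve of degree $kl+1$ with one node and no other singularity. Let $g$ define a curve $Q$ transverse to it, which is smooth in the first pair and has exactly one singular point, a node, in the second. Both pairs are ICIS with $\rho\leq k+1/l$. The blow-up of the origin is an embedded resolution. In both cases $\gc$ has one non-arrowhead, of weight $(1;kl+1,l)$ and of the same genus, with a loop and $l(kl+1)$ arrowheads.

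The strict transform of $X_{k,t}$ is $t\tilde g^k+w\tilde f=0$. Along $w=0$ it is smooth, except for $A_{k-1}$ points where $\tilde f=\tilde g=0$. Its exceptional curve is $Q$. So the first Betti number of the link is $b_1(Q)$. This is $(l-1)(l-2)$ for the first pair and $(l-1)(l-2)-1$ for the second.

\smallskip
(b) Let $Q=\{g=0\}$ be smooth. Let $\theta\in{\rm Pic}^0(Q)$ be trivial for the first pair, and of order exactly $k$ for the second. Choose a reduced divisor $R$ in the very ample system $|{\mathcal O}_Q(l+1)\otimes\theta|$. Then $kR$ is cut out on $Q$ by a form $f_0$ of degree $k(l+1)$.

Put $f=f_0+gq$, where $q$ is general among the forms of degree $k(l+1)-l\geq 5$ which make $f$ singular at a fixed point off $Q$. By Bertini's theorem, the curve $\{f=0\}$ has a node there and is smooth elsewhere. It has contact of order $k$ with $Q$ at the $l(l+1)$ points of $R$. So (H) holds, and $\rho\leq k+k/l$. Pull back the tautological line bundle to the minimal embedded resolution of the plane curve $\{fg=0\}$. This gives an embedded resolution in $\CC^3$ whose combinatorics depends only on $k$ and $l$.

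On the blow-up of the origin, the strict transform of $X_{k,t}$ is $t\tilde g^k+w^k\tilde f=0$. Adjoining the integral element $y=\tilde g/w$ gives the surface
$$ty^k+\tilde f=0,\qquad \tilde g=wy.$$
Along $w=0$ it is smooth away from $R$. Near a point of $R$, after rescaling $w$, we can take $\tilde g=u$ and $\tilde f=u-z^k$. The surface is then $y(w+ty^{k-1})=z^k$, an $A_{k-1}$ point.

Its exceptional curve $\widehat Q$ is the covering $ty^k=-f|_Q$ of $Q$ in the total space of ${\mathcal O}_Q(l+1)$. It has one point above each point of $R$, and $k$ points above every other point. So it is connected, and $\chi(\widehat Q)$ does not depend on $\theta$. Its normalization is the unramified cyclic covering defined by $\theta$. Hence it has $k$ irreducible components for the first pair and one for the second. The numbers $b_1(\widehat Q)=1+b_2(\widehat Q)-\chi(\widehat Q)$ therefore differ by $k-1$.

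In both parts, $\rho<k+\varepsilon$ for large $l$.\epf

\bek{Final remarks.}{fr}

{\bf 1.} The graph $\gc$ is not unique, and \cite{NS1} asks for a calculus relating its different versions. By (\ref{main}), the moves (R1)--(R3) provide one for each of the graphs $\widehat G_k$ derived from it. This does not give a calculus for $\gc$ itself.

\smallskip
{\bf 2.} Parts (b) and (c) of (\ref{main}) concern the embedded resolution graph, with its arrowheads and multiplicities. For the bare link, the optimality of the bound is the content of (\ref{nogo}). We do not decide whether, for some pair and some $k<\rho$, the algorithm can give the right bare link together with the wrong embedded graph. We also make no claim for the finitely many special values of $t$ when $k$ is not admissible.

\end{document}
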